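\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}
\large\textbf{SMOOTH COMPLETE SYMMETRIC VARIETIES\\ WITH PICARD NUMBER TWO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every connected reductive group $G$, and in every rank, we list
the smooth complete symmetric $G$-varieties with Picard number two. They are all
projective, and for $G$ semisimple we determine which ones are Fano. In arbitrary
Picard number we classify the local models of the elementary contractions, and we
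characterize the symmetric spaces which have finitely many smooth completions of
each Picard number.

\medskip
\noindent\textit{keywords}: Symmetric varieties, Fano varieties, Picard number.
\end{abstract}

Let $\theta$ be an involution of a connected complex reductive group $G$, and let
$G^{\theta}\subset H\subset N_G(G^{\theta})$. The normal equivariant embeddings of
$G/H$ are called symmetric varieties. They include the toric varieties and the
compactifications of reductive groups, and they provide many Fano manifolds.
Ruzzi classified the smooth complete ones with Picard number one, assuming $G$
semisimple (see \cite{Ru1}, and \cite{Ru2} for their geometry).

In Picard number two, the smooth toric varieties were classified by Kleinschmidt
\cite{Kl} and the smooth horospherical ones by Pasquier \cite{Pa}. For symmetric
varieties we know only of partial results. Fano varieties of low rank or low
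dimension are treated in \cite{Ru3} and \cite{DM}. Smooth group compactifications
with one closed orbit are studied in \cite{BGMR} and \cite{GR}.

Our main result is the classification of all smooth complete symmetric varieties
with Picard number two (Theorem~\ref{main}). We make no assumption on the center
of $G$, on the rank or on the number of closed orbits, and we assume neither that
the variety is Fano nor that it is projective. For $G$ semisimple the list consists
of the products, two Hermitian families and the twelve rows of Table~2. For
example, $SL_4$ and $Spin_7$ have smooth Fano compactifications with Picard number
two, while $SL_n$ for $n\geq5$ has no smooth compactification with Picard number
less than three. We also obtain the least Picard number of a smooth completion of
each irreducible space $G/N_G(G^\theta)$ (Corollary~\ref{least}).

We do not give a list in higher Picard number; a complete one would contain all
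smooth complete toric varieties. We prove instead two theorems which hold in
every Picard number. Theorem~\ref{contr} describes the elementary contractions,
and Ruzzi's classification corresponds to the contractions to a point.
Theorem~\ref{finite} says exactly when $G/H$ has finitely many smooth completions
of each Picard number.

In Section One we attach to a symmetric variety a graph, obtained by adding the
boundary divisors to the Dynkin diagram of the restricted root system. As in
\cite{Kl}, we work with divisor classes rather than with the fan. The main point is
that the linear forms on the Picard group are harmonic functions on this graph, and
so obey a maximum principle. In Section Two we express smoothness in terms of the
graph, using the criterion of Gagliardi \cite{Ga}. Section Three contains the
results in arbitrary Picard number, and Section Four the classification. Two
statements of \cite{Ru1} need to be amended, as we explain in Remarks 1 and 2.

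\section{Notations and Background}

We refer to \cite{Kn1} and \cite{Ti} for spherical embeddings, and to \cite{V} for
the symmetric case. Let $B$ be a Borel subgroup, $M$ the lattice of weights of the
$B$-eigenvectors of $\C(G/H)$, and $N$ the dual lattice. Let $\Phi\subset M$ be the
restricted root system. We replace each factor of type $BC_l$ by its subsystem
$C_l$, so that $\Phi$ is reduced. The simple roots $\alpha_i$, also called
\emph{nodes}, are numbered as in Bourbaki. The fundamental weights and coweights
are $\omega_i$ and $\omega_i^\vee$.

A $B$-stable prime divisor $D$ of an embedding defines a vector $v_D\in N$. By
\cite{V} (see also \cite{Ti}, \S26), the valuation cone is
$\V=\{x\mid \langle\alpha_i,x\rangle\leq0 \text{ for all } i\}$, and the vectors of
the colors are the simple coroots. Each $\alpha_i^\vee$ comes from one color, or
from two colors $D^+$, $D^-$. In the second case we say that the node is
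\emph{split}. This happens exactly when $\alpha_i$ is the long simple root of a
Hermitian factor, which has type $C_l$ with $l\geq1$, and $\alpha_i\in2M$.

Let $X$ be a smooth complete embedding with Picard number $\rho$, and let $\D$ be
the set of its $B$-stable prime divisors. There is an exact sequence
\[0\longrightarrow M\longrightarrow\Z^{\D}\longrightarrow\Pic X\longrightarrow0 .\]
Thus the linear forms on $\Pic X\otimes\Q$ are the \emph{relations}, that is, the
functions $f$ on $\D$ with $\sum f(D)v_D=0$. There is a strictly positive relation,
because $\C[X]=\C$.

For a closed orbit, let $\Omega\subset\D$ be the set of the divisors which do not
contain it. We call these sets $\Omega$ \emph{closed}. The vectors $v_D$ with
$D\notin\Omega$ span the corresponding maximal colored cone and form a basis of $N$.
Equivalently, the classes of the elements of $\Omega$ form a basis of $\Pic X$.

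The \emph{graph} $\Gamma$ of $X$ has a white vertex for each node and a black
vertex for each $G$-stable prime divisor. For a white vertex $i$ and any vertex
$j\neq i$ put
\[m(i,j)=-\langle\alpha_i,v_j\rangle\geq0,\]
where $v_j=\alpha_j^\vee$ if $j$ is white. Join $i$ to $j$ when $m(i,j)\neq0$. Black
vertices are never adjacent, and the white subgraph is the Dynkin diagram of
$\Phi$. An edge is \emph{simple} if $m=1$ at each of its white ends.

A function $w$ on $\D$ gives a function on the vertices, by adding the values on the
two colors of a split node. The point $\sum w(D)v_D$ lies in $\V$ if and only if $w$
is \emph{subharmonic}:
\begin{equation}\label{harm}
2w(i)\leq\sum_{j\neq i}m(i,j)\,w(j)\qquad\text{for every white vertex } i.
\end{equation}
If equality always holds, $w$ is \emph{harmonic}. Every relation is harmonic, and so
is the function which assigns to a divisor its class.

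The graph and the classes determine $M$, the roots and the vectors $v_D$. Hence,
together with the closed sets, they determine the colored fan. The same data define
a completion of every symmetric space with the same root datum and the same split
nodes.

A set of vertices is \emph{rooted} if each connected component of the induced
subgraph contains a black vertex. A subset of $\D$ is rooted if the corresponding
set of vertices is.

\begin{lem}\label{max}
A subset of $\D$ is the support of a nonnegative subharmonic function if and only if
it is rooted. If $f$ is a harmonic function on the vertices, then $\max(f,0)$ is
subharmonic; in particular $\{f>0\}$ is rooted.
\end{lem}

{\em Proof.} The inverse of an indecomposable Cartan matrix has positive entries. So
(\ref{harm}) forces $w\leq0$ on a component of the support without black vertices.
Conversely, given a rooted set, put $w=1$ on its black vertices and $w=0$ outside
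the set, and solve the harmonic equations at its white vertices. The solution is
positive on the set. The last statement is clear. $\square$

\begin{prop}[see \cite{Br1}, \S3, and \cite{Ti}, \S17]\label{ample}
\begin{enumerate}
\item[(i)] A class is ample if and only if, for every closed $\Omega$, it is a
combination of the classes in $\Omega$ with strictly positive coefficients.
\item[(ii)] Let $h$ be a general ample class. A set $\Omega$ with $\rho$ elements is
closed if and only if $h$ is a strictly positive combination of its classes and
$\D\setminus\Omega$ is rooted.
\item[(iii)] Conversely, take finitely many vectors of $\V\cap N$ which, together
with the colors, span $N$ and have a strictly positive relation. For a general
positive combination $h$ of the classes, the sets described in (ii) define the
colored fan of a projective embedding.
\end{enumerate}
\end{prop}

Indeed the colored fan consists of the normal cones of the moment polytope of $h$
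whose relative interior meets $\V$, and Lemma~\ref{max} translates this condition.

\section{Smoothness and Graphs}

A \emph{Jordan path} is a path with simple edges in which one end is black and all
the other vertices are white. Its other end is its \emph{tip}. A single black
vertex is a Jordan path, and is its own tip. A \emph{Jordan graph} is a disjoint
union, possibly empty, of Jordan paths. The name comes from the simple Jordan
algebras: they are smooth affine symmetric varieties, and their graphs are the
Jordan paths.

For $\Omega\subset\D$, let $\Gamma-\Omega$ be the graph obtained by deleting the
vertices all of whose divisors lie in $\Omega$. If exactly one color of a split node
lies in $\Omega$, the node becomes a black vertex. It then represents the other
color, and keeps only its edge to a white vertex.

\begin{prop}\label{smooth}
Let $\Omega$ be the set of the $B$-stable prime divisors which do not contain a given
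complete orbit of a symmetric variety. The variety is smooth along this orbit if and
only if the $v_D$ with $D\notin\Omega$ form a basis of $N$ and $\Gamma-\Omega$ is a
Jordan graph.
\end{prop}

{\em Proof.} Localize the spherical system of $G/H$ by deleting the simple roots of
$G$ which move an element of $\Omega$. By \cite{Ga}, Theorem 1.2, smoothness is
equivalent to two conditions. The first is the condition on the basis. The second is
that the localized system, with the values of the $v_D$ on its spherical roots, is
that of a product of indecomposable multiplicity free spaces. These are listed in
\cite{Ga}, \S2, following \cite{Kn3}. The spherical roots of the localization are
multiples of the $\alpha_i$ with no color in $\Omega$. By the first condition none of
these nodes is split, so each of these roots is positive on exactly one color.

The spaces of the list with this property are the following: the standard modules of
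$SL_n$, $Sp_{2n}$ and $SO_n$; the spaces of symmetric, skew-symmetric and rectangular
matrices; the modules of dimension $7$, $8$, $16$, $27$ of $G_2$, $Spin_7$,
$Spin_{10}$, $E_6$; and finally $\C^2\otimes\C^{2n}$ for $SL_2\times Sp_{2n}$ and
$\C^{16}$ for $Spin_9$. Write the spherical roots as combinations of the $B$-stable
divisors. In the last two spaces they are $2D_1-D_2$ and $D_2-D_3$. This cannot occur
here, since $\langle\alpha_i,\alpha_j^\vee\rangle$ and
$\langle\alpha_j,\alpha_i^\vee\rangle$ vanish together. In all the other spaces they
are $2D_k-D_{k-1}-D_{k+1}$ for $1\leq k<n$, with $D_0=0$. This is a Jordan path with
black end $D_n$.

Conversely, consider a Jordan path of $\Gamma-\Omega$. Its white vertices give a
symmetric space with restricted root system of type $A$. If the black end is not a
color of the localization, we get the system of the symmetric, square or even
skew-symmetric matrices, of the standard module of $SO_n$, or of $\C^{27}$.
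Otherwise the black end is a color of a Hermitian factor of type $BC$, that is of
type $AIII$, $DIII$ or $EIII$. We then get the system of the rectangular matrices,
of the odd skew-symmetric matrices or of the half-spin module of $Spin_{10}$, or that
of the standard module of $SL_n$ if the path has one vertex. All of these are in the
list. $\square$

\medskip
{\em Remark 1.} If no color of a split node contains the orbit, this is Ruzzi's
criterion (\cite{Ru1}, Theorem 2.2). Theorem 2.1 of \cite{Ru1} asserts that in a smooth
variety a complete orbit never lies in a color of a split node of type $BC$. This is
too strong. The space $SL_5/S(GL_2\times GL_3)$ is an affine bundle over $Gr(2,5)$.
Its fibrewise projective completion is smooth, and its closed orbit is the variety of
flags of type $(1,2,4)$. This orbit lies in the color moved by the third simple root.
The classification in Picard number one is not affected.

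\medskip
In the rest of this section we consider graphs as above, without split nodes. A
vertex $A$ of a rooted graph $L$ is \emph{removable} if $L-A$ is rooted. A vertex at
maximal distance from the black vertices is always removable. We need the following
graphs.
\begin{itemize}
\item A \emph{chain} is a path $a_0,\dots,a_p$ whose only black vertex is $a_0$ and
whose edges are simple, except perhaps the last one. Only $a_p$ is removable.
\item $\mathsf T_l$, for $l\geq1$, is a path with simple edges, two black ends and $l$
white inner vertices. Every vertex is removable.
\item $\mathsf D_l$, for $l\geq2$, is obtained from a Jordan path with $l$ vertices by
doubling the tip, so that its white part has type $D_l$. The two tips are removable.
\item A \emph{triangle} consists of two adjacent white vertices, which are the
removable ones, and of a black vertex joined to both by simple edges.
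\end{itemize}

\begin{lem}\label{side}
Let $L$ be a nonempty rooted graph such that $L-A$ is a Jordan graph for every
removable $A$. Then $L$ is a chain, a Jordan graph with at least two paths,
$\mathsf T_l$, $\mathsf D_l$ or a triangle.
\end{lem}

{\em Proof.} Fix a removable $A$, and let $Q_1,\dots,Q_s$ be the tips of $L-A$. If $A$
has no neighbor, it is black and $L$ is a Jordan graph. Suppose that $A$ is white and
that its only neighbor is a tip $Q_1$. If $s=1$, then $L$ is a chain. If $s>1$, then
$Q_2$ is removable, so the edge $AQ_1$ is simple and $L$ is a Jordan graph.

In the remaining cases every $Q_j$ is removable. If $A$ is black, it has no neighbor in
$L-Q_j$, because that neighbor would connect it to another black vertex. So $s=1$ and
$A$ is adjacent only to $Q_1$. The other black vertex is then removable, so the edge
$AQ_1$ is simple and $L=\mathsf T_l$.

If $A$ is white, then for each $j$ it has exactly one neighbor in $L-Q_j$. This
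neighbor is a tip of $L-A-Q_j$, and the edge is simple. For $s\geq2$ this forces $s=2$,
with $A$ adjacent to $Q_1$ and $Q_2$; hence $L=\mathsf T_l$. For $s=1$ the vertex $A$ is
adjacent to the predecessor of $Q_1$. If it is not adjacent to $Q_1$, we get
$\mathsf D_l$. If it is, we get a triangle, as there are no white cycles. $\square$

\begin{lem}\label{cross}
Let the vertices of a graph be partitioned into two rooted sets $L\neq\emptyset$ and
$R$. Suppose that, whenever the complement of a vertex of $L$ is rooted, it is a
Jordan graph. Then $R$ is a Jordan graph and $L$ is as in Lemma~\ref{side}. Suppose
moreover that $|L|\geq2$ and that some edge joins $L$ to $R$. Then:
\begin{enumerate}
\item[(i)] $L$ is a chain $a_0,\dots,a_p$, and the complement of each $a_i$ is rooted;
\item[(ii)] only one edge joins $L$ to $R$; it is simple and joins $a_p$ to a tip of $R$;
\item[(iii)] if $p\geq2$, the last edge of $L$ is simple.
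\end{enumerate}
\end{lem}

{\em Proof.} Let $A$ be removable in $L$. Its complement is rooted, hence is a Jordan
graph. An edge from $L-A$ to $R$ would connect two black vertices, so there is none.
This gives the first statement. It also shows that an edge from $L$ to $R$ starts at
every removable vertex of $L$. If such an edge exists, $L$ is therefore a chain and
$a_p$ is adjacent to $R$, which proves (i). Since the complement of $a_0$ is a Jordan
graph, (ii) and (iii) follow. $\square$

\begin{lem}\label{one}
Let $L$ be as in Lemma~\ref{side}, with at least two vertices. A harmonic function on
$L$ is determined by its values on the removable vertices. There is an integral
harmonic function $d$ equal to $1$ on these vertices if and only if $L$ is in Table~1.
\end{lem}

\begin{center}
\begin{tabular}{l|l|l}
 & graph & $d$\\\hline
$\mathsf P$ & Jordan graph, not a single vertex & $1,2,3,\dots$ from each tip\\
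$\mathsf T_l$, $l\geq1$ & as above & $1$\\
$\mathsf B_l$, $l\geq2$ & $B_l$, black vertex at node $1$ & $1$ at node $l$, else $2$\\
$\mathsf C_l$, $l\geq1$ & $C_l$, black vertex at node $1$ & $1$\\
$\mathsf D_l$, $l\geq2$ & as above & $1$ at the tips, else $2$\\
$\mathsf A_2$ & triangle with simple edges & $1$\\
$\mathsf G_2$ & $G_2$, black vertex at the long node & $2$ at the long node, else $1$
\end{tabular}

\smallskip
Table 1. The edges at black vertices are simple, except that $m=2$ in $\mathsf C_1$.
\end{center}

{\em Proof.} The harmonic equations determine the values one after the other, starting
from the removable vertices. For a chain, $2=m(a_p,a_{p-1})\,d(a_{p-1})$ gives
$m(a_p,a_{p-1})\leq2$. This leaves a Jordan path, $\mathsf B_l$, $\mathsf C_l$ and
$\mathsf G_2$. For a triangle with white vertices $i$ and $j$, the value at the black
vertex is both $2-m(i,j)$ and $2-m(j,i)$, so the white edge is simple. $\square$

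\section{Smooth Symmetric Varieties with Arbitrary Picard Number}

Let $X$ be smooth and projective, and let $C$ generate an extremal ray of its cone of
curves. By \cite{Br2} the ray can be contracted, whatever the sign of $K_X\cdot C$. By
Proposition~\ref{ample}(i) there is a closed set $\Omega\cup\{A\}$ such that
$D\cdot C=0$ for all $D\in\Omega$. Put $d(D)=D\cdot C$, and scale $C$ so that
$d(A)=1$. The complement $X_\Omega$ of the divisors in $\Omega$ is the preimage of an
affine chart of the target. So $(\Gamma-\Omega,d)$ is a local model of the contraction.

\begin{thm}\label{contr}
One of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma-\Omega$ is the disjoint union of a graph of Table~1, with its
function $d$, and of a Jordan graph on which $d\leq0$.
\item[(ii)] The same holds with the following graph in place of one from Table~1:
the graph $\mathsf T_l$ in which one end edge is given a multiplicity $k\geq2$, with
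$d=1$ at both ends of this edge.
\item[(iii)] The function $d$ is positive on only one divisor, which is a color of a
split node.
\end{enumerate}
\end{thm}

{\em Proof.} If both colors of a split node lie outside $\Omega$, the relation
$v_{D^+}=v_{D^-}$ vanishes on $\Omega$. It is then equal to $\pm d$, and (iii) holds.
So assume that (iii) fails; in particular $\Gamma-\Omega$ has no split node.

By the local structure theorem (\cite{Kn2}, \S2), $X_\Omega$ is the product of a
unipotent group and of a smooth spherical variety $Z$ of a Levi subgroup, and $Z$ is
projective over an affine variety. The spherical system of $Z$ is the localization used
in the proof of Proposition~\ref{smooth}. Its divisors are the vertices of
$\Gamma-\Omega$, and its valuation cone is defined by the white ones. As in
Proposition~\ref{ample}(ii), the closed orbits of $Z$ correspond to the vertices $A'$
with $d(A')>0$ whose complement is rooted. For each of them, the proof of
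Proposition~\ref{smooth} shows that $d(A')=1$ and that the complement is a Jordan graph.

Put $L=\{d>0\}$ and $R=\{d\leq0\}$. The set $L$ is rooted by Lemma~\ref{max}. Suppose
that a component of $R$ is white. It is adjacent to $L$, because the complement of $A$
is rooted. Inverting its Cartan matrix gives $d>0$ on it, a contradiction. So $R$ is
rooted. If $L$ were a single vertex, it would be a $G$-stable divisor containing no
closed orbit of $Z$, which is absurd.

Now apply Lemma~\ref{cross}. If no edge joins $L$ to $R$, Lemma~\ref{one} gives (i).
Otherwise $L$ is a chain with $d=1$ at all its vertices, and $a_p$ is joined to one tip
$y$ of $R$. Then $2=m(a_p,a_{p-1})+d(y)$, so $m(a_p,a_{p-1})\geq2$. Hence $p=1$, and
(ii) holds. $\square$

\begin{cor}\label{picone}
For $G$ reductive, the smooth complete symmetric varieties with Picard number one are
projective, have no split node, and correspond to the graphs of Table~1.
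\end{cor}

{\em Proof.} All relations are multiples of a strictly positive one. So there is no split
node, and every $D\in\D$ is ample. Apply Theorem~\ref{contr} with $\Omega=\emptyset$ and
$d>0$. The converse follows from Propositions~\ref{ample} and~\ref{smooth}. $\square$

\medskip
{\em Remark 2.} The graphs with one black vertex give Theorem 3.1 of \cite{Ru1}. The
graph $\mathsf D_3$, where $\Phi=A_3$ and the boundary vector is $-\omega_2^\vee$, has to
be added to that statement.

\begin{thm}\label{finite}
Suppose that $G/H$ has rank at least two. It has finitely many smooth completions of each
Picard number if and only if $\Phi$ spans $M\otimes\Q$ and either $\Phi$ is irreducible or
there is no split node.
\end{thm}

{\em Proof.} Assume that these conditions hold. Put $\eta=-\sum\omega_i$ and
$\Delta=\V\cap\{\eta\leq1\}$. The letter $c$ denotes positive constants depending only on
$G/H$. Let $\sigma$ be a maximal cone of a smooth completion, and let $E$ be a $G$-stable
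divisor with $v_E$ among its generators. We claim that
\begin{equation}\label{vol}
0<\operatorname{vol}(\sigma\cap\Delta)\leq c/\eta(v_E).
\end{equation}

Let $I$ be the set of the nodes with a color in $\sigma$, and put
$\lambda=-\sum_{j\notin I}\omega_j$. Then $0\leq\lambda\leq\eta$ on $\V$. Since $v_E$ is
not in the span of the coroots of $I$, we have $\lambda(v_E)\geq1/c$. On an irreducible
factor of $\Phi$ not contained in $I$ we have $\eta\leq c\lambda$ on the valuation cone,
by the positivity of the inverse Cartan matrix. If a factor is contained in $I$, then
$\Phi$ is reducible, so there is no split node. Proposition~\ref{smooth} then shows that
the component of $v_E$ in this factor is bounded. Hence $\eta(v_E)\leq c\lambda(v_E)$.

Now use the generators of $\sigma$, which form a basis of $N$, as coordinate vectors. On
$\sigma\cap\Delta$ the coordinate of each boundary vector $v_{E'}$ is at most
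$1/\lambda(v_{E'})$. If these coordinates are fixed, the others vary in a section of
$\Delta$ parallel to the coroots of $I$, and such sections have bounded volume. So the
volume is at most $c/\prod_{E'}\lambda(v_{E'})$. It is positive because the interior of
$\sigma$ meets $\V$. This proves (\ref{vol}).

Suppose that there are infinitely many smooth completions with the same Picard number.
After passing to a subsequence, they have the same closed sets, and each boundary vector
is either constant or tends to infinity. At least one tends to infinity. By (\ref{vol}),
the cones containing such a vector cover a part of $\Delta$ whose volume is positive and
tends to zero. But this part is the complement of the constant cones, a contradiction.

For the converse, suppose first that $\Phi$ does not span. Then $G/H$ is a principal
$\C^*$-bundle over a symmetric space of positive rank. Let $X'$ be a smooth completion of
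the base and $E'$ a boundary divisor. Extend the bundle to a linearized line bundle
$\mathcal L$ on $X'$, and put $X_a=\mathbb P(\mathcal O\oplus\mathcal L(aE'))$.

Suppose next that $\Phi$ is reducible and has a split node. The projection of $N$ to the
factor of this node lies in the coroot lattice, so $G/H=G_1/G_1^\theta\times G'/H'$. Here
$G_1^\theta$ is a Levi subgroup of a parabolic subgroup $P$ with abelian unipotent
radical. Thus $G_1/G_1^\theta\to G_1/P$ is a torsor under a vector bundle $\mathcal T$.
Take $X'$ and $E'$ as before, for $G'/H'$. Over $G_1/P\times X'$, push the torsor forward
along $\mathcal T\to\mathcal T(aE')$, and let $X_a$ be the fibrewise projective completion
of the resulting affine bundle.

In both cases the $X_a$, for $a\geq0$, are smooth completions of $G/H$ with the same
Picard number. They are pairwise distinct, because the birational map between two of them
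contracts the divisor lying over $E'$. $\square$

\section{Smooth Complete Symmetric Varieties with Picard Number Two}

\emph{In this section $X$ is smooth and complete, with Picard number two. Until case v) we
suppose that there is no split node.}

\begin{lem}\label{proj}
The variety $X$ is projective.
\end{lem}

{\em Proof.} Each closed pair spans a two-dimensional subcone of the strictly convex cone
of effective classes. If $X$ is not projective, two of these cones have disjoint
interiors, by Proposition~\ref{ample}(i). So there are closed pairs $\Omega_1$, $\Omega_2$
and a relation $f\neq0$ with $f\leq0$ on $\Omega_1$ and $f\geq0$ on $\Omega_2$. The point
\[\sum_{f(D)>0}f(D)\,v_D=\sum_{f(D)<0}|f(D)|\,v_D\]
lies in $\V$ by Lemma~\ref{max}. It is in the relative interior of a colored face of the
first maximal cone, and of a colored face of the second. These faces belong to the colored
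fan, so they coincide. But their sets of generators are disjoint and nonempty. $\square$

\medskip
We denote a vertex and its class by the same letter. Fix an orientation of $\Pic X$ and a
general ample class $h$. Put
\[L=\{A\mid\det(A,h)>0\},\qquad R=\{B\mid\det(B,h)<0\}.\]
Both sets are rooted, by Lemma~\ref{max}. Propositions~\ref{ample} and~\ref{smooth} give
the following property.
\begin{quote}
$(*)$ \emph{The closed pairs are the pairs $A\in L$, $B\in R$ with rooted complement. For
each of them the complement is a Jordan graph and $\det(A,B)=1$.}
\end{quote}
Neither $L$ nor $R$ is a single vertex, since every $G$-stable divisor contains a closed
orbit. For each removable vertex $B$ of $R$, Lemma~\ref{cross} applies to the partition of
$\Gamma-B$ into $L$ and $R-B$. The same holds with $L$ and $R$ exchanged. In particular $L$
and $R$ are as in Lemma~\ref{side}. We call an edge from $L$ to $R$ a \emph{bridge}, and we
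go through the possibilities.

\medskip
i) Suppose that there is no bridge. Then $\det(A,B)=1$ for all removable $A\in L$ and
$B\in R$. If two removable vertices of one side have different classes, those of the other
side are parallel to their difference, hence equal. So, after possibly exchanging the
sides, all the removable vertices of $R$ have class $(0,1)$. By Lemma~\ref{one}, $L$ and $R$
are graphs of Table~1, with functions $d_L$ and $d_R$. The classes are $(0,d_R)$ on $R$ and
$(d_L,e)$ on $L$, where $e$ is an integral harmonic function.

\medskip
ii) Suppose that there is a bridge and that one side, say $R$, is not a chain. Then $R$ has
at least two removable vertices, and every bridge misses one of them. By Lemma~\ref{cross},
$L$ is a chain $a_0,\dots,a_p=A$, and all the bridges are simple and start at $A$. Put
$a=a_{p-1}$ and $m=m(A,a)$, and let $Y$ be the set of the neighbors of $A$ in $R$.

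For each removable $B\in R$, the set $Y\setminus\{B\}$ is either empty or a single tip of
$R-B$. In the second case $\det(a,B)=\det(A,B)=1$. Going through the graphs of
Lemma~\ref{side}, we see that $Y$ consists of removable vertices, and that $R=\mathsf T_l$ is
possible only if $l=1$ and $Y$ is the white vertex. Moreover either $|Y|=1$, or $R$ has
exactly two removable vertices and they form $Y$.

Let $Y=\{y\}$. We have $2A=ma+y$ and $\det(A,y)=1$, so $m=1$. Every other removable $B$ is
parallel to $A-a=y-A$, hence equal to it. Choose coordinates with $A=(1,0)$, $B=(0,1)$ and
$y=(1,1)$, and compare the first coordinates in the harmonic equations.
\begin{itemize}
\item If $R=\mathsf T_1$, the equation at $y$ gives $2=1$.
\item If $R$ is $\mathsf D_l$ or a triangle, consider the common neighbor of $y$ and $B$. Its
first coordinate is $1$ by the equation at $y$, and is at most $0$ by the equation at $B$.
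\end{itemize}
So $R$ is a Jordan graph. Then $\Gamma$ is the disjoint union of a graph $\mathsf T_l$, formed
by $L$ and the path of $y$, and of a nonempty Jordan graph. This is case (ii) of
Theorem~\ref{main}.

Let $Y=\{B_1,B_2\}$. Then $2A=ma+B_1+B_2$, so $m\det(a,A)=2$ and $A\neq a$. Both $B_j$ are
parallel to $A-a$, so they have the same class. Taking the determinant with $B_1$ gives $m=2$.
Hence $p=1$, and we can write
\[A=(1,0),\qquad B_1=B_2=(0,1),\qquad a_0=(1,-1).\]
As there are no white cycles, $R$ is either a union of two Jordan paths or $\mathsf D_2$. The
first possibility is case (iii) of Theorem~\ref{main}. The second is row 12 of Table~2.

\medskip
In the next two cases $L$ and $R$ are chains $a_0,\dots,a_p=A$ and $b_0,\dots,b_q=B$. We take
$A=(1,0)$ and $B=(0,1)$, and we put $a=a_{p-1}$, $b=b_{q-1}$ and
\[m=m(A,a),\qquad m'=m(B,b),\qquad c=m(A,B),\qquad c'=m(B,A).\]
By Lemma~\ref{cross}, the only possible bridges are $AB$ and the simple edges $Ab$ and $aB$.

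\medskip
iii) Suppose that $AB$ is the only bridge. Then $\Gamma$ is a path with two black ends, and
$\{A,B\}$ is the only closed pair. Every edge which is not simple contains $A$ or $B$. The
equation at $A$ gives $a=(2,-c)/m$. So either $m=1$ or $m=c=2$. In the latter case $a$ is
black, since a connected Dynkin diagram has at most one multiple edge. The same holds at $B$.

If $m=m'=1$, the edges at the black vertices are simple. A multiple white edge is then either
$AB$, or has its short end at $A$ or $B$. The linear Dynkin diagrams give rows 1--4 and 6--8
of Table~2. If $m=c=2$, then $A$ is the long end of a diagram $C_l$, and we get row 5.

\medskip
iv) Suppose that there is a bridge other than $AB$, say $Ab$. Then $\{a,B\}$ is closed, so
$a=(1,-s)$ for an integer $s$.

If $aB$ is also a bridge, then likewise $b=(-t,1)$. The equations $2A=ma+b+cB$ and
$2B=m'b+a+c'A$ give
\[m=2+t,\qquad ms=1+c,\qquad m'=2+s,\qquad m't=1+c'.\]
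Hence $s,t\geq1$ and $c,c'\geq2$, which is impossible. So $aB$ is not a bridge. The same two
equations, now without the term $a$ in the second, give
\[b=(-c',2)/m',\qquad m=2+c'/m',\qquad ms=c+2/m'.\]
In particular $m\geq2$, so $p=1$.

If $A$ and $B$ are not adjacent, then $m=2$ and $m'=s=1$. Only the edge $bB$ remains to be
determined. If it is simple, we get row 9. If it is not, then $b$ is white and long, and has no
white neighbors besides $A$ and $B$. So $\Phi=B_3$, and we get row 11.

If $A$ and $B$ are adjacent, then $b$ is black. Since $b$ is integral, either $m'=1$ or
$m'=c'=2$. The second possibility gives $3s=2$. In the first, $2+c'$ divides $2+c$, so $c=c'=1$.
This is row 10.

\medskip
v) Suppose finally that there is a split node. The space of relations is spanned by
$v_{D^+}=v_{D^-}$ and by a strictly positive relation. Hence the split node is unique; let it be
node $l$ of a factor $C_l$. No cone contains both of its colors. Replace $D^-$ by $D^+$ in all the
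cones. By Proposition~\ref{smooth} we get another smooth complete embedding, which we classify
first.

Now every closed pair has the form $\{A,D^-\}$. Let $d$ be the primitive relation which vanishes at
$D^-$ and is positive elsewhere, and identify the node $l$ with $D^+$. The cones spanned by all but
one of the vertices of $\Gamma$ form a complete fan. So $\{A,D^-\}$ is closed exactly when $A$ is
removable in $\Gamma$. In that case $d(A)=1$ and $\Gamma-\{A,D^-\}$ is a Jordan graph.

Suppose that node $l$ has no black neighbor. If some $A\neq l$ were removable, the component of $l$
in $\Gamma-\{A,D^-\}$ would have two black vertices. So $l$ is the only removable vertex, and
$\Gamma=\mathsf C_l$ by Lemma~\ref{side}. No cone contains $D^+$.

Suppose that node $l$ has a black neighbor $E$. If another node of the factor had a black neighbor,
$l$ would be removable. This is impossible, because in that case $d(l)>d(l-1)\geq1$. Node $1$ is
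removable, so $d(j)=j$ for $1\leq j\leq l$. Moreover the vertices outside the factor form a Jordan
graph. The equation at $l$ reads
\[\sum_{E'\text{ black}} m(l,E')\,d(E')=2,\]
and its multiplicities are even. So $E$ is unique, $m(l,E)=2$ and $d(E)=1$. Each tip of the Jordan
graph other than $E$ is removable and has $d=1$. It follows that $E$ is a Jordan path by itself.

The vertex $E$ is not removable, and $\{D^+,E\}$ is rooted. So all the cones containing $D^+$ have a
common colored face which contains $D^+$ and belongs to the colored fan. Therefore the original fan
used the same color in all of them. Up to exchanging $D^+$ and $D^-$, it is the fan just described.
It is projective by Proposition~\ref{ample}(i): add a large multiple of $D^-$ to any class with
$d>0$.

\medskip
To state the result we need the anticanonical class. By \cite{Br3} it is
$\sum n_iD_i+\sum E$. Here $E$ runs over the $G$-stable prime divisors, $D_i$ is the sum of the
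colors of node $i$, and $n_i$ is the multiplicity of the restricted root $\alpha_i$ plus half the
multiplicity of $\alpha_i/2$. We denote by $P^\vee$ and $Q^\vee$ the coweight and coroot lattices.
For $G$ semisimple and simply connected, they correspond to $H=N_G(G^\theta)$ and $H=G^\theta$.

\begin{thm}\label{main}
Let $G$ be a connected reductive group, and let $X$ be a smooth complete symmetric $G$-variety with
Picard number two. Then $X$ is projective. If there is no split node, $X$ is one of the following.
\begin{enumerate}
\item[(i)] $\Gamma$ is the disjoint union of two graphs $L$, $R$ of Table~1. The classes are
$(d_L,e)$ on $L$ and $(0,d_R)$ on $R$, where $e$ is any integral harmonic function on $L$. The closed
pairs consist of a removable vertex of each graph. Thus $X$ is a bundle whose base and fibre have
Picard number one. It is a product if $L$ has only one black vertex.
\item[(ii)] $\Gamma$ is the disjoint union of $\mathsf T_l=(a_0,\dots,a_{l+1})$ and of a nonempty
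Jordan graph. The class of $a_j$ is $(1,j)$, and the tips have class $(0,1)$. The nef cone is spanned
by $(1,p)$ and $(1,p+1)$, for some $1\leq p\leq l$.
\item[(iii)] $\Gamma$ is $\mathsf T_l=(a_0,\dots,a_{l+1})$ with a third black vertex, joined with
multiplicity $2$ to one white vertex $a_p$. This black vertex has class $(1,-1)$, and $a_j$ has class
$(1-|j-p|,|j-p|)$. The nef cone is spanned by $(1,0)$ and $(0,1)$.
\item[(iv)] There are exactly two $G$-stable prime divisors $E$, $E'$, and $X$ is given by a row of
Table~2, up to an automorphism of the Dynkin diagram.
\end{enumerate}
If there is a split node, it is unique. Let $G_1/G_1^\theta$ be the corresponding Hermitian factor, of
rank $l$, and let $P$, $P^-$ be the parabolic subgroups with Levi subgroup $G_1^\theta$. Up to
exchanging them, $X$ is one of the following.
\begin{enumerate}
\item[(v)] $X=G_1/P\times G_1/P^-$.
\item[(vi)] $X$ is the fibrewise projective completion of the affine bundle
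$G_1/G_1^\theta\times J\to G_1/P$. Here $J$ is a sum of simple Jordan algebras, and $J\neq0$ if $l=1$.
\end{enumerate}
Conversely, all these data define smooth projective symmetric varieties with Picard number two.

If $G$ is semisimple, only the products in (i), case (iv), case (v) and case (vi) with $J=0$ occur. The
products and (v) are Fano, (vi) is not, and Table~2 says when (iv) is.
\end{thm}

\begin{center}\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|l|l|l|l|l}
 & $\Phi$ & $-v_E,\ -v_{E'}$ & $N$ & closed pairs & Fano if and only if\\\hline
1 & $A_l$, $l\geq2$ & $\omega_1^\vee,\ \omega_l^\vee$ & $P^\vee$ & $\{p,p+1\}$, for one $p$ & $l=2p$\\
2 & $B_l$, $l\geq2$ & $\omega_1^\vee,\ \omega_l^\vee$ & $P^\vee$ & $\{l-1,l\}$ & $n_l>\nu$\\
3 & $C_l$, $l\geq3$ & $\omega_1^\vee,\ \omega_l^\vee$ & $P^\vee$ & $\{l-1,l\}$ & never\\
4 & $C_l$, $l\geq3$ & $\omega_1^\vee,\ \omega_l^\vee$ & $P^\vee$ & $\{l-2,l-1\}$ & $l=4$, or $l=3$, $n_1>n_3$\\
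5 & $C_l$, $l\geq2$ & $\omega_1^\vee,\ 2\omega_l^\vee$ & $Q^\vee$ & $\{l-1,l\}$ & $2n_l>\nu$\\
6 & $F_4$ & $\omega_1^\vee,\ \omega_4^\vee$ & $P^\vee$ & $\{2,3\}$ & $n_4=2$\\
7 & $F_4$ & $\omega_1^\vee,\ \omega_4^\vee$ & $P^\vee$ & $\{3,4\}$ & $n_4=8$\\
8 & $G_2$ & $\omega_1^\vee,\ \omega_2^\vee$ & $P^\vee$ & $\{1,2\}$ & $n_1=2$\\
9 & $D_l$, $l\geq2$ & $e_1,\ e_1+\dots+e_l$ & $\Z^l$ & $\{l-1,l\}$, $\{l-1,E'\}$ & $l\leq3$\\
10 & $A_2$ & $\omega_1^\vee+\omega_2^\vee,\ 3\omega_1^\vee$ & $Q^\vee$ & $\{1,2\}$, $\{2,E'\}$ & always\\
11 & $B_3$ & $\omega_2^\vee,\ 2\omega_1^\vee$ & $Q^\vee$ & $\{1,3\}$, $\{3,E'\}$ & always\\
12 & $A_3$ & $\omega_1^\vee+\omega_3^\vee,\ 2\omega_2^\vee$ & $Q^\vee$ & $\{j,2\}$, $\{j,E'\}$, $j=1,3$ & always
\end{tabular}

\smallskip
Table 2. Here $\nu=(l-2)((l-1)n_1+2)$. Row 5 includes the type $BC_l$, and excludes the Hermitian
spaces.
\end{center}

{\em Proof.} Lemma~\ref{proj} and cases i)--v) prove projectivity, and show that there are no other
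possibilities. In case v) we found at most two completions of a given space, up to exchanging $D^+$
and $D^-$. They are distinguished by whether some cone contains one of these colors. The varieties (v)
and (vi) are smooth completions with Picard number two, and they realize the two possibilities.

For the converse in (i)--(iv), choose a general $h$ in the stated nef cone. In (i) take $h=(1,n)$ with
$n\gg0$. In (iv) the nef cone is spanned by the classes $(1,0)$ and $(0,1)$ used in ii)--iv). The pairs
of $L\times R$ with rooted complement are the listed ones in (i) and (iv). In (ii) they are
$\{a_p,a_{p+1}\}$ and the pairs formed by a tip and an $a_j$ with $j\leq p$. In (iii) they are
$\{a_p,a_{p\pm1}\}$ and the pairs formed by the third black vertex and an $a_j$ with $j\neq p$. Each of
these pairs has determinant one, and its complement is a Jordan graph. No black vertex belongs to all
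of them. Now apply Propositions~\ref{ample}(iii) and~\ref{smooth}.

If $G$ is semisimple, there are two black vertices, or one if a node is split. This leaves the stated
cases. A variety with Picard number one is Fano, since $-K$ is effective and nonzero. In (vi) the
relation $v_{D^+}=v_{D^-}$ vanishes on $-K_X$, but on no ample class.

It remains to compute $-K_X$ in Table~2. In row 1 the vertices have classes $(1,j)$ with
$0\leq j\leq l+1$, and $-K_X$ is proportional to $(2,l+1)$. In the other rows we use the basis of the
nef cone. The harmonic equations give the following coordinates of $-K_X$, where we omit those which
are always positive.
\[
\begin{array}{ll}
\text{row 2:} & n_l-\nu\\
\text{row 3:} & n_l-\nu/2+1\\
\text{row 4:} & \binom{l-1}{2}n_1+l-3-n_l\ \text{ and }\ n_1+2n_l+4-l-\binom{l-2}{2}n_1\\
\text{row 5:} & n_l-\nu/2\\
\text{row 6:} & 3n_1+1-n_4\ \text{ and }\ 3n_4-2n_1-1\\
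\text{row 7:} & n_4-3n_1-1\\
\text{row 8:} & n_1-1\\
\text{row 9:} & n_l+3-l-\binom{l-2}{2}n_1
\end{array}
\]
By \cite{He}, Chapter X, Table VI, we have $n_l\leq n_1$ in the reduced type $C_l$ with $l\geq3$, and
$n_1\leq2$ in type $G_2$. In type $F_4$ the pair $(n_1,n_4)$ is $(1,1)$, $(1,2)$, $(1,4)$, $(1,8)$ or
$(2,2)$. The last column of Table~2 follows. $\square$

\begin{cor}\label{least}
Let $G$ be semisimple, $\Phi$ irreducible and $H=N_G(G^\theta)$. The least Picard number of a smooth
completion of $G/H$ is:
\begin{itemize}
\item one for the types $A_l$, $B_l$, $G_2$ and the non-Hermitian type $BC_l$;
\item two for the types $C_l$ with $l\geq3$, $F_4$ and the Hermitian type $BC_l$;
\item three for the types $D_l$ with $l\geq4$, $E_6$, $E_7$ and $E_8$.
\end{itemize}
\end{cor}

{\em Proof.} By Corollary~\ref{picone} and Theorem~\ref{main}, we only need an example in the last
case. For adjoint groups it appears in \cite{BGMR}. Attach a black vertex by a simple edge to each of
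the three ends of the Dynkin diagram. Let $\Omega$ consist of the branch node and two of its neighbors.
Then $\Gamma-\Omega$ is a Jordan graph. The harmonic equations express every class integrally in terms
of those in $\Omega$, so the other vectors form a basis of $P^\vee$. A subharmonic function vanishing on
$\Omega$ is nonnegative, by convexity along the three arms. So this single cone contains $\V$. $\square$

\medskip
{\em Remarks 3.} i) For groups, the varieties of rows 1--8 are compactifications with one closed orbit,
of the kind studied in \cite{BGMR} and \cite{GR}. Row 1 is the chain of birational models between a
projective space of matrices and its dual; see \cite{Th}.

ii) Projectivity fails in Picard number three. Take $SL_2/SO_2\times\C^*$, with $N=\Z^2$ and
$\alpha^\vee=(1,0)$. Consider the four cones spanned by consecutive terms of the sequence $D^+$,
$(-1,1)$, $(-1,0)$, $(-1,-1)$, $D^-$. They define a smooth complete variety. By
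Proposition~\ref{ample}(i), the relation $v_{D^+}=v_{D^-}$ would be both positive and negative on an
ample class.

\begin{thebibliography}{BGMR}

\bibitem[BGMR]{BGMR} P. Bravi, J. Gandini, A. Maffei, A. Ruzzi, Normality and non-normality of group
compactifications in simple projective spaces, \emph{Ann. Inst. Fourier} 61 (2011).

\bibitem[Br1]{Br1} M. Brion, Groupe de Picard et nombres caract\'eristiques des vari\'et\'es
sph\'eriques, \emph{Duke Math. J.} 58 (1989).

\bibitem[Br2]{Br2} M. Brion, Vari\'et\'es sph\'eriques et th\'eorie de Mori, \emph{Duke Math. J.} 72
(1993).

\bibitem[Br3]{Br3} M. Brion, Curves and divisors in spherical varieties, in \emph{Algebraic Groups and
Lie Groups}, Cambridge University Press, 1997.

\bibitem[DM]{DM} T. Delcroix, P.-L. Montagard, Spherical actions on locally factorial Fano varieties of
dimension $\leq4$ and rank $\leq2$, arXiv:2308.15858.

\bibitem[Ga]{Ga} G. Gagliardi, A combinatorial smoothness criterion for spherical varieties,
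\emph{Manuscripta Math.} 146 (2015); arXiv:1307.7702.

\bibitem[GR]{GR} J. Gandini, A. Ruzzi, Normality and smoothness of simple linear group
compactifications, \emph{Math. Z.} 275 (2013).

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic
Press, 1978.

\bibitem[Kl]{Kl} P. Kleinschmidt, A classification of toric varieties with few generators,
\emph{Aequationes Math.} 35 (1988).

\bibitem[Kn1]{Kn1} F. Knop, The Luna--Vust theory of spherical embeddings, in \emph{Proceedings of the
Hyderabad Conference on Algebraic Groups}, 1991.

\bibitem[Kn2]{Kn2} F. Knop, The asymptotic behavior of invariant collective motion, \emph{Invent. Math.}
116 (1994).

\bibitem[Kn3]{Kn3} F. Knop, Some remarks on multiplicity free spaces, in \emph{Representation Theories
and Algebraic Geometry}, Kluwer, 1998.

\bibitem[Pa]{Pa} B. Pasquier, Smooth projective horospherical varieties of Picard group $\Z^2$,
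\emph{\'Epijournal G\'eom. Alg\'ebrique} 4 (2020).

\bibitem[Ru1]{Ru1} A. Ruzzi, Smooth projective symmetric varieties with Picard number one,
arXiv:math/0702340. Our references are to this text.

\bibitem[Ru2]{Ru2} A. Ruzzi, Geometrical description of smooth projective symmetric varieties with
Picard number one, \emph{Transform. Groups} 15 (2010).

\bibitem[Ru3]{Ru3} A. Ruzzi, Fano symmetric varieties with low rank, \emph{Publ. Res. Inst. Math. Sci.}
48 (2012).

\bibitem[Th]{Th} M. Thaddeus, Complete collineations revisited, \emph{Math. Ann.} 315 (1999).

\bibitem[Ti]{Ti} D. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Springer, 2011.

\bibitem[V]{V} Th. Vust, Plongements d'espaces sym\'etriques alg\'ebriques: une classification,
\emph{Ann. Scuola Norm. Sup. Pisa} 17 (1990).

\end{thebibliography}

\end{document}
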